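\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\vp}{\varphi}
\newcommand{\slngeo}{\mathrm I(\mathfrak{sl}_n,V\oplus{\textstyle\bigwedge}^2)}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
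\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Crepant resolutions of the $SU(n)$ Tate model]{Incidence Geometry in a Weyl Chamber and the Crepant Resolutions of the $SU(n)$ Tate Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14E15, 14J32, 52C35, 05A15}
\keywords{Elliptic fibration, crepant resolution, flop, box graph, Weyl chamber, Cox ring.}

\begin{abstract}
It has been conjectured that the crepant partial resolutions of an elliptic fibration with gauge algebra $\mathfrak{sl}_n$ are classified by the faces of the arrangement $\slngeo$. We settle this conjecture for general Tate models by determining all of their projective crepant partial resolutions, for every $n\ge5$ and over a base of any dimension.

The conjecture is true for threefolds and for $n\le6$. For $n\ge7$ it is false exactly when a certain locus of codimension three in the base is nonempty. The correct answer is then an explicit fan that is not cut out by any hyperplane arrangement. We decide which minimal models are smooth and count them by algebraic generating functions. For fourfolds of this kind, crepant resolutions outnumber chambers exponentially, although almost no chamber carries a crepant resolution.
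\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation $\mathbf R$ of a reductive Lie algebra $\mathfrak g$ defines an incidence geometry $\mathrm I(\mathfrak g,\mathbf R)$, obtained by cutting a Weyl chamber along the kernels of the weights of $\mathbf R$. Esole, Jackson, Jagadeesan, and No\"el \cite{gl,sl} worked out its combinatorics when $\mathfrak g$ is $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$ and $\mathbf R=V\oplus\bigwedge^2$. Their motivation was a conjecture in birational geometry, which is the subject of this paper.

\subsection{Physical motivation}
M-theory on an elliptic Calabi--Yau threefold or fourfold gives a gauge theory in five or three dimensions. The singular fibers in codimensions one and two determine $\mathfrak g$ and $\mathbf R$. The classical Coulomb phases of this theory are the chambers of $\mathrm I(\mathfrak g,\mathbf R)$, and moving onto the Coulomb branch amounts to resolving the Weierstrass model \cite{IMS}.

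One therefore expects one crepant resolution for each chamber, or \emph{box graph}, one flop for each interior wall, and one partial resolution for each face \cite{box,ESY1,ESY2}. We call this the \emph{box graph conjecture}. For $\slngeo$ it is stated in the abstract of \cite{sl}. The correspondence between chambers and resolutions is asserted in every dimension at least three in \cite[Fact 2.1]{BS2}.

\subsection{Connection to the literature}
For $n\le5$, the predicted resolutions of the $SU(n)$ Tate model were constructed in \cite{EY,hls,ESY1,ESY2,BS1}. For odd $n$, Braun and Sch\"afer-Nameki \cite{BS2} constructed the models attached to the first three ``layers'' of box graphs and conjectured a pattern for the rest.

For threefolds, the appearance of hyperplane arrangements in birational geometry is explained by the theory of compound Du Val singularities; see Matsuki \cite{Mat}, Wemyss \cite{Wem}, and Jagadeesan \cite{Jag}. The threefold case of our theorem is in line with those results. That theory requires one-dimensional fibers. Lawrie and Sch\"afer-Nameki \cite{LS} constructed a resolution of the $SU(n)$ Tate fourfold for each $n$, and found surfaces in its fibers in codimension three when $n\ge7$. We show that the conjecture breaks down over these points.

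Several ideas in the proof come from elsewhere. The conic bundle of Section~\ref{sec:cox} is a variant of the one in Sen's limit \cite{CDW}. We pass from Cox rings to birational models as in Hu and Keel \cite{HK}, use a standard saturation argument for Cox rings (see \cite{HKL}), and degenerate to a toric ring by means of an adapted basis (see \cite{KM}).

\subsection{Results of this paper}
We compute the Cox ring of the resolved universal $SU(n)$ Tate model (Theorem~\ref{thm:cox}). From it we obtain the entire network of partial resolutions (Theorem~\ref{thm:network}), the list of smooth minimal models (Theorem~\ref{thm:smooth}), and their number (Theorem~\ref{thm:count}).

The chambers of $\slngeo$ are indexed by lattice paths \cite{sl}. When the points above are present, minimal models are instead indexed by lattice paths with a marked alternating subsequence. The conjecture then fails in both directions: some chambers carry several crepant resolutions, and others carry none.

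\begin{example}\label{ex:P3}
Let $5\le n\le23$, and let $Y$ be a general Calabi--Yau Tate fourfold over $\mathbb P^3$ with gauge algebra $\mathfrak{sl}_n$ on a plane. Our theorems apply to $Y$ (Appendix~\ref{app:P3}) and give the following values.
$$
\begin{array}{l|c|c|c|c|c|c}
n&5&6&7&8&9&10\\ \hline
\text{chambers of }\slngeo&12&24&58&116&260&520\\ \hline
\text{minimal models over }Y&12&24&66&132&356&712\\ \hline
\text{projective crepant resolutions}&12&24&62&126&308&634\\ \hline
\text{chambers carrying a resolution}&12&24&56&114&240&498
\end{array}
$$
\end{example}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:statements} states the theorems. Sections~\ref{sec:cox}--\ref{sec:walls} treat the universal Tate model: its Cox ring, its charts, its singularities, and its walls. Section~\ref{sec:global} passes to an arbitrary base. The appendices contain the enumeration and the verification of Example~\ref{ex:P3}.

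\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Throughout, $n\ge5$, $k=\lfloor n/2\rfloor$, and $k'=\lceil n/2\rceil$.

\subsection{Tate models and their partial resolutions}
Let $B$ be a smooth quasi-projective variety, $L$ a line bundle on $B$, and $S=\{z=0\}$ a smooth irreducible divisor. An \emph{$SU(n)$ Tate model} is a Weierstrass fibration $Y\to B$ with affine equation
\begin{equation}\label{eq:tate}
y^2+a_1xy+a_3z^ky=x^3+a_2zx^2+a_4z^{k'}x+a_6z^n,
\end{equation}
where $a_1,a_2,a_3,a_4,a_6$ are sections of $L$, $L^2(-S)$, $L^3(-kS)$, $L^4(-k'S)$, $L^6(-nS)$. Put
$$
\Pi=\begin{cases}a_1^2a_6-a_1a_3a_4-a_4^2&\text{if $n$ is even},\\ a_1^2a_6-a_1a_3a_4+a_2a_3^2&\text{if $n$ is odd}.\end{cases}
$$
Three loci in $B$ will be important:
$$
S_1=\{z=\Pi=0\},\qquad S_2=\{z=a_1=0\},\qquad N=\{z=a_1=a_2=0\}.
$$
The first two support the matter representations $V$ and $\bigwedge^2$.

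\begin{definition}\label{def:general}
The Tate model is \emph{general} if the $a_i$ are general members of finite-dimensional base point free spaces of sections, $Y$ is $\Q$-factorial, and $S_1$ and $S_2$ are nonempty.
\end{definition}

The second condition holds when the Mordell--Weil rank is zero, that is, when the gauge algebra has no abelian factor. The third says that both representations occur. For a general model, $N$ is empty or has codimension three.

A \emph{partial resolution} of $Y$ will always mean a projective crepant birational morphism $Y'\to Y$ with $Y'$ normal, taken up to isomorphism over $Y$. Partial resolutions form a poset under domination, called the \emph{network} of $Y$. Its maximal elements are the \emph{minimal models}, and its smooth elements are the \emph{crepant resolutions}.

By Tate's algorithm \cite{Tate}, $Y$ has a split $A_{n-1}$ singularity at the generic point of $\{x=y=z=0\}$. The minimal resolution there has a chain of exceptional divisors $D_1,\dots,D_{n-1}$. We number them so that $x$ and $y$ vanish along $D_j$ to orders $\min(j,n-j)$ and $\min(j+1,n-j)$; see also \cite{LS}. For $c\in\Z^{n-1}$, let $J_c\subseteq\mathcal O_Y$ be the ideal of functions vanishing to order at least $c_j$ along each $D_j$.

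\subsection{The Weyl chamber, chambers, and paths}
The Weyl chamber of $\mathfrak{sl}_n$ is
$$W=\{\vp\in\mathbb R^n\mid \vp_1\ge\dots\ge\vp_n,\ \vp_1+\dots+\vp_n=0\}.$$
We identify $\vp$ with the vector $c=c(\vp)$ of partial sums $c_j=\vp_1+\dots+\vp_j$, and put $D_\vp=-\sum_jc_jD_j$. This divisor has degree $\vp_j-\vp_{j+1}$ on the general fiber of $D_j$. For rational $\vp\in W$, define
$$Y_\vp=\Proj_Y\bigoplus_dJ_{dc},$$
where $d\ge0$ runs over the multiples of a common denominator.

Write $\cI_n=\slngeo$ for the fan obtained by cutting $W$ along the hyperplanes $\vp_i=0$ and $\vp_i+\vp_j=0$. Let $\rho_1\ge\dots\ge\rho_n$ be the numbers $|\vp_i|$ in decreasing order, and put $\rho_{n+1}=0$. In the interior of a chamber these $n+1$ numbers are distinct. There we let $\sigma_\ell$ be the sum of the signs of the $\ell$ entries of $\vp$ of largest absolute value.

The sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ is a \emph{path}: it starts from $\sigma_0=0$ and has steps $\pm1$. The indices $\ell$ are its \emph{levels}. The chambers of $\cI_n$ correspond to the paths that take both signs, and there are $2^n-2\binom nk$ of them \cite{sl}.

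\section{Formal statements of results}\label{sec:statements}

\subsection{The network of partial resolutions}
For $\vp\in W$ and $s\ge0$, put
$$
F_\pm(s)=\sum_{m=1}^n\max(\pm\vp_m-s,0),\qquad G(s)=F_+(s)-F_-(s).
$$
Each of the numbers $G(|\vp_m|)$ is a linear function of $\vp$ on each face of $\cI_n$.

\begin{definition}
The fan $\Sigma_n$ is obtained by subdividing each face of $\cI_n$ according to the signs of $G(|\vp_1|),\dots,G(|\vp_n|)$.
\end{definition}

\begin{theorem}\label{thm:network}
Let $Y$ be a general $SU(n)$ Tate model. Put $\mathcal F=\cI_n$ if $N=\varnothing$, and $\mathcal F=\Sigma_n$ otherwise.
\begin{enumerate}[(a)]
\item The assignment $\vp\mapsto Y_\vp$ induces an isomorphism from the poset of cones of $\mathcal F$ to the network of $Y$.
\item The maximal cones of $\mathcal F$ are the relative nef cones of the minimal models. Models whose cones share a facet are related by a flop.
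\item For $n\le6$ we have $\Sigma_n=\cI_n$. For $n\ge7$, the fan $\Sigma_n$ has more maximal cones than $\cI_n$, and it is not the subdivision of $W$ by any hyperplane arrangement.
\end{enumerate}
In particular, the box graph conjecture holds for $Y$ if and only if $n\le6$ or $N=\varnothing$. It always holds when $\dim B=2$.
\end{theorem}

By (c), no other choice of $\mathbf R$ makes $\mathrm I(\mathfrak{sl}_n,\mathbf R)$ the decomposition into nef cones in the remaining cases.

\subsection{Smooth minimal models and their enumeration}
\begin{definition}
A \emph{marking} of a path $\sigma$ is a sequence of levels $1=\ell_0<\ell_1<\dots<\ell_r$, with $r\ge1$, such that $\sigma_{\ell_0},\dots,\sigma_{\ell_r}$ are nonzero and alternate in sign, and $\ell_r$ is the last level at which $\sigma$ is nonzero. The levels $\ell_1,\dots,\ell_{r-1}$ are the \emph{inner marks}.
\end{definition}

The maximal cones of $\Sigma_n$ correspond to the marked paths (Lemma~\ref{lem:marks}). The inner marks are the levels $\ell$ for which $G$ changes sign between $\rho_{\ell+1}$ and $\rho_\ell$.

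\begin{theorem}\label{thm:smooth}
Let $Y$ be a general $SU(n)$ Tate model. The minimal model attached to a marked path $\sigma$ is smooth over $B\setminus N$. It is smooth along the fiber over $b\in N$ if and only if $|\sigma_\ell|=1$ at every inner mark and one of the following holds:
\begin{enumerate}[(1)]
\item $|\sigma_n|\le2$;
\item $|\sigma_n|=3$, and $a_3,a_4,a_6$ do not all vanish at $b$;
\item $|\sigma_n|=4$, and $a_4$ does not vanish at $b$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:count}
Let $m(n)$ and $r(n)$ be the numbers of minimal models and of crepant resolutions of a general $SU(n)$ Tate fourfold with $N\ne\varnothing$. Put $\Delta=\sqrt{1-4t^2}$ and $q=(1-\Delta)/2t$. Then $m(n)$ and $r(n)$ are the coefficients of $t^n$ in
$$
\frac{2tq^2(1+q)^2}{1-3q^2}\qquad\text{and}\qquad\frac{2tq^2(1+q+q^2+q^3+t)}{\Delta-q^2},
$$
respectively. Up to bounded factors, they grow like $(4/\sqrt3)^n\approx2.309^n$ and $(2+2\sqrt2)^{n/2}\approx2.197^n$.

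A chamber of $\cI_n$ contains the nef cone of a crepant resolution if and only if $|\sigma_n|\le4$. The proportion of such chambers is $O(n^{-1/2})$.
\end{theorem}

\section{The Cox ring of the universal Tate model}\label{sec:cox}

Let $\cY\subset\A^8$ be the hypersurface \eqref{eq:tate}, with $x,y,z$ and the $a_i$ regarded as independent coordinates. It is smooth outside $\{x=y=z=0\}$, and hence normal. Its base is $\A^6$, with coordinates $z$ and the $a_i$. Until Section~\ref{sec:global}, the symbols $S_1,S_2,N$ denote loci in this base.

\subsection{A conic bundle and its valuations}
Put $w=x+a_2z$, $A_3=a_3z^k$, $A_4=a_4z^{k'}$, and $A_6=a_6z^n$. Equation \eqref{eq:tate} becomes
$$Q:=y^2+a_1xy-wx^2+A_3y-A_4x-A_6=0.$$
Let $\Lambda=\C[a_1,a_3,a_4,a_6,w,z]$ and $A=\Lambda[x,y]/(Q)$. The coordinate ring of $\cY$ is $A'=A[(w-x)/z]$.

Let $\lambda,\mu$ satisfy $\lambda+\mu=-a_1$ and $\lambda\mu=-w$, and put $\xi=\lambda-\mu$. Then $\Lambda[\lambda]$ is the polynomial ring $\C[\lambda,\mu,z,a_3,a_4,a_6]$. Let $\mathbb K$ be its fraction field. Let $\nu$ be the monomial valuation that gives $\lambda$ and $z$ order one and the other variables order zero. It restricts to the $(w,z)$-adic valuation of $\Lambda$.

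Expanding shows that $Q=uv-\delta$, where
\begin{gather*}
u=y-\lambda x-\frac{A_4-\lambda A_3}{\xi},\qquad v=y-\mu x+\frac{A_4-\mu A_3}{\xi},\\
\delta=A_6-\frac{A_4^2+a_1A_3A_4-wA_3^2}{\xi^2}.
\end{gather*}
We have $\nu(\delta)=n$ and $A\otimes_\Lambda\mathbb K=\mathbb K[v,v^{-1}]$. For $1\le j\le n-1$, define a valuation by
$$\nu_j\Big(\sum_sg_sv^s\Big)=\min_s\big(\nu(g_s)+js\big).$$
Thus $\nu_j(v)=j$ and $\nu_j(u)=n-j$. The involution $\iota:y\mapsto-y-a_1x-A_3$ exchanges $u$ with $-v$, and hence $\nu_j$ with $\nu_{n-j}$.

Corollary~\ref{cor:divisors} will show that $\nu_j$ is the order of vanishing along $D_j$. Until then, we define $J_c$ and $\cY_\vp$ by means of the $\nu_j$.

\subsection{Standard monomials}
Put $\kappa_1=A_4$, $\kappa_2=wA_3$, and $\kappa_{r+2}=-w\kappa_r$. Define $y_r\in A$ for $r\in\Z$ by
\begin{equation}\label{eq:rec}
y_0=x,\quad y_1=y,\quad y_{r+1}=wy_{r-1}-a_1y_r+\kappa_r,\quad y_{-r}=\iota(y_r)\qquad(r\ge1).
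\end{equation}
Let $\pi_0=1$, $\pi_1=-a_1/2$, and $\pi_{r+2}=-w\pi_r$. Then
\begin{equation}\label{eq:closed}
y_r=\frac{\lambda^rv-\mu^ru}{\xi}-\frac{2(\pi_rA_4-\pi_{r+1}A_3)}{\xi^2}\qquad(r\ge0).
\end{equation}
Indeed, this holds for $r=0,1$. The right side satisfies \eqref{eq:rec} because $\pi_{r+1}+a_1\pi_r-w\pi_{r-1}$ is $0$ for even $r$ and $-\frac12\xi^2(-w)^{(r-1)/2}$ for odd $r$.

Both $\kappa_r$ and the last term of \eqref{eq:closed} have valuation at least $\lfloor(n+r)/2\rfloor$, and this number is at least $\min(r+j,n-j)$. Hence, for $r\ge0$,
\begin{equation}\label{eq:lower}
\nu_j(y_r)\ge\min(r+j,\,n-j),\qquad \nu_j(y_{-r})\ge\min(j,\,r+n-j).
\end{equation}

Filter $A$ by degree in $x$ and $y$. Setting $y=\lambda x$ identifies the associated graded ring with $\Lambda\oplus\bigoplus_{s\ge1}\Lambda[\lambda]x^s$. For $r\ge0$, the leading forms of $y_r$ and $y_{-r}$ are $\lambda^rx$ and $\mu^rx$.

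\begin{definition}
The \emph{standard monomials} are the elements $w^bz^\gamma y_r^ey_{r+1}^{e'}$ with $e\ge1$, and the elements $w^bz^\gamma a_1^e$. A monomial of the first kind has leading form $\pm\lambda^\alpha\mu^\beta z^\gamma x^s$, and its \emph{exponent} is $(\alpha,\beta,\gamma,s)$. A monomial of the second kind has exponent $(b,b,\gamma,0)$.
\end{definition}

Each point of $\Z_{\ge0}^4$ with $s\ge1$ is the exponent of exactly one standard monomial. It has $b=\min(\alpha,\beta)$ and $r=\lfloor(\alpha-\beta)/s\rfloor$.

\begin{lemma}\label{lem:basis}
The standard monomials form a basis of $A$ over $\C[a_3,a_4,a_6]$. The value of $\nu_j$ on a standard monomial is
\begin{equation}\label{eq:value}
\min\big(\alpha+\gamma+js,\ \beta+\gamma+(n-j)s\big).
\end{equation}
Its value on any element of $A$ is the minimum of its values on the standard monomials that occur in that element.
\end{lemma}
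\begin{proof}
The leading forms are a basis of the associated graded ring, which proves the first claim. For $y_r$ with $r\in\Z$, the minimum in \eqref{eq:lower} is attained by the first term if $r\le n-2j$, and by the second if $r\ge n-2j$. The same term can therefore be used for $y_r$ and $y_{r+1}$. Adding the bounds shows that $\nu_j$ of a standard monomial is at least \eqref{eq:value}.

Now let $g\in A$ have degree $s$. We show by induction on $s$ that \eqref{eq:value} is at least $\nu_j(g)$ for each standard monomial occurring in $g$. This proves both remaining claims, and it is clear for $s=0$.

For $s>0$, let $fx^s$ be the leading form of $g$, and let $\bar f$ be $f$ with $\lambda$ and $\mu$ exchanged. The coefficients of $v^s$ and $u^s$ in $g$ are $f/\xi^s$ and $\bar f/(-\xi)^s$. Thus $\nu(f)+js$ and $\nu(\bar f)+(n-j)s$ are at least $\nu_j(g)$. This is the assertion for the monomials of degree $s$. By the first paragraph, subtracting them does not decrease $\nu_j(g)$, so the induction applies.
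\end{proof}

For $c\in\mathbb R^{n-1}$, let $P_c\subset\mathbb R^4$ be the polyhedron defined by $\alpha,\beta,\gamma,s\ge0$ and
$$
(f_j^+)\quad\alpha+\gamma+js\ge c_j,\qquad\qquad(f_i^-)\quad\beta+\gamma+is\ge c_{n-i}\qquad(1\le i,j\le n-1).
$$
We refer to the first four inequalities as $\alpha,\beta,\gamma,s$. The \emph{active set} of a point is the set of inequalities that are equalities there. For $\vp\in W$ we have $F_+(s)=\max_{j\ge0}(c_j-js)$ and $F_-(s)=\max_{i\ge0}(c_{n-i}-is)$, so
\begin{equation}\label{eq:P}
P_\vp=\{(\alpha,\beta,\gamma,s)\in\mathbb R^4_{\ge0}\mid\alpha+\gamma\ge F_+(s),\ \beta+\gamma\ge F_-(s)\}.
\end{equation}

\subsection{Generators}
Let $R'=\bigoplus_{c\in\Z^{n-1}}J_ct^{-c}\subset A'[t_1^{\pm1},\dots,t_{n-1}^{\pm1}]$, and define $R$ in the same way with $A$ in place of $A'$. By Corollary~\ref{cor:divisors}, $R'$ is the Cox ring of a crepant resolution of $\cY$, taken with respect to the lattice spanned by the $D_j$.

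For $g\ne0$, write $\tilde g=g\prod_jt_j^{-\nu_j(g)}$. Since $\nu_j$ is a valuation, $R/(t_j)\subseteq R'/(t_j)$ are domains. Put $\bar m=\min(m,n-m)$ and
$$\theta=\tilde w-\tilde x\prod_mt_m^{\bar m-1}.$$

\begin{theorem}\label{thm:cox}
We have $R'=R[a_2]/(a_2\tilde z-\theta)$. This ring is generated by the $a_i$, the $t_j$, the element $\tilde z$, and the $\tilde y_r$ with $|r|\le n-2$. The ideal $J_c$ is generated by the standard monomials with exponent in $P_c$.
\end{theorem}

We use the following \emph{saturation criterion}. Let $R_1\to R_2$ be a map of $\C[t_1,\dots,t_{n-1}]$-algebras, where the $t_j$ are nonzerodivisors in $R_2$. If the map is surjective after inverting the $t_j$, and injective modulo each $t_j$, then it is surjective. Indeed, whenever $t_jg$ lies in the image, so does $g$.

\begin{proof}
By Lemma~\ref{lem:basis}, $R$ is a free module over the polynomial ring
$$\C[a_3,a_4,a_6,\tilde w,\tilde z,t_1,\dots,t_{n-1}].$$
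So $\tilde z,\tilde w$ is a regular sequence on $R$ and on each $R/(t_j)$. Grade these rings by giving $x,y,a_3,a_4$ degree one, $a_6$ degree two, and the other variables degree zero. The lowest homogeneous part of $\theta$ is $\tilde w$. Hence $\tilde z,\theta$ is a regular sequence on the same rings.

It follows that $R_1=R[a_2]/(a_2\tilde z-\theta)$ equals $R[\theta/\tilde z]\subseteq R'$, and that $R_1/(t_j)=(R/(t_j))[\theta/\tilde z]$. The latter ring injects into $R'/(t_j)$. The saturation criterion gives $R_1=R'$. The description of $J_c$ now follows from Lemma~\ref{lem:basis}.

Finally, let $r\ge n-2$. Then $\nu_j(y_{r+1})=n-j$, and each term on the right of \eqref{eq:rec} has $\nu_j\ge n-j$. So $\tilde y_{r+1}$ is a polynomial in the earlier generators. The same holds for negative indices by symmetry.
\end{proof}

\subsection{A toric degeneration}\label{sec:degen}
Let $T$ be the semigroup ring spanned by the monomials $\lambda^\alpha\mu^\beta z^\gamma x^st^{-c}$ with $(\alpha,\beta,\gamma,s)\in P_c$. The ring $R$ is flat over $\C[a_3,a_4,a_6]$. By Lemma~\ref{lem:basis}, its fiber over the origin is
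$$R^0=T_{s>0}\oplus(T_{s=0})^{\lambda\leftrightarrow\mu}\subset T.$$
The map $\Spec T\to\Spec R^0$ is finite and surjective. It becomes an isomorphism after inverting any monomial with $s>0$.

\section{Charts of the universal models}\label{sec:charts}

Let $X=\Spec R'$, with its action of $H=(\C^*)^{n-1}$. Then $\cY_\vp$ is the quotient $X^{ss}(\vp)\git H$ of the $\vp$-semistable locus. It is normal because $R'$ is.

\subsection{Reduction to the toric fiber}
Give $z,x,y$ the weights $1,2n,3n$. Equation \eqref{eq:tate} is then homogeneous for suitable positive weights of the $a_i$. The standard monomials are homogeneous, so this $\C^*$-action lifts to $X$.

\begin{lemma}\label{lem:contract}
Every nonempty closed $(H\times\C^*)$-invariant subset of $X^{ss}(\vp)$ contains a point lying over the origin of $\cY$.
\end{lemma}
\begin{proof}
Its image under a good quotient followed by a projective morphism is closed. A nonempty closed $\C^*$-invariant subset of $\cY$ contains the origin.
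\end{proof}

The vertices of $P_\vp$ with $s=0$ have $\alpha=\beta$. So for each vertex $\mathbf v$ and suitable $d$, there is a standard monomial with exponent $d\mathbf v$ that does not involve $a_1$. Regard it as an element of $R'$ of degree $dc$, and let $X_{\mathbf v}\subseteq X^{ss}(\vp)$ be its nonvanishing locus. This element is a product of some of $\tilde w,\tilde z,\tilde y_r,t_m$. The factor $t_m$ occurs exactly when neither $f_m^+$ nor $f^-_{n-m}$ is active at $\mathbf v$.

A point of $X$ over the origin gives a point of $\Spec R^0$, which we lift to $\Spec T$. Neither step affects semistability. Consider the inequalities whose toric divisors contain the lift. The point lies in $X_{\mathbf v}$ if and only if all of them are active at $\mathbf v$. It is $\vp$-semistable if and only if this happens for some vertex $\mathbf v$ of $P_\vp$.

\begin{proposition}\label{prop:ss}
If $\psi$ lies in the smallest cone of $\Sigma_n$ containing $\vp$, then $X^{ss}(\vp)\subseteq X^{ss}(\psi)$.
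\end{proposition}
\begin{proof}
By \eqref{eq:P}, the active sets that occur at a given $s>0$, or at $s=0$, are determined by the signs of $F_+(s),F_-(s),G(s)$ and by the indices attaining the maxima in $F_\pm(s)$. These functions are linear between consecutive numbers $\rho_\ell$. Hence the collection of all active sets of $P_\vp$ is constant on the relative interior of each cone of $\Sigma_n$.

The characters for which a given point is semistable form a closed cone. So the inclusion holds for points over the origin. Now apply Lemma~\ref{lem:contract} to $X^{ss}(\vp)\setminus X^{ss}(\psi)$.
\end{proof}

For a maximal cone $K$ of $\Sigma_n$, write $\cY_K$ for the model attached to its interior. The semistable locus is constant on this open set of characters. Its stabilizers are therefore finite, and $\cY_K$ is a geometric quotient.

\subsection{Vertices}
\begin{lemma}\label{lem:vertices}
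Let $\vp$ lie in the interior of a chamber of $\cI_n$, and let $h$ be the number of its positive entries. Each vertex of $P_\vp$ is of one of the following kinds.
\begin{enumerate}[(a)]
\item The vertex $(c_h,c_h,0,0)$, with active set $\{\gamma,s,f_h^+,f_{n-h}^-\}$.
\item An \emph{ordinary} vertex. It has $s>0$, and its active set is, up to the symmetry $\alpha\leftrightarrow\beta$, $f^+\leftrightarrow f^-$, either
$$\{f_j^+,f_{j+1}^+\}\text{ together with one of }\{\gamma,f_i^-\},\ \{\alpha,f_i^-\},\ \{\beta,f_i^-\},\ \{\alpha,\beta\},\ \{\beta,\gamma\},$$
or one of $\{\alpha,\gamma,f_1^+,f_i^-\}$ and $\{\alpha,\beta,\gamma,f_1^+\}$. The four normal vectors form a basis of $\Z^4$.
\item A \emph{special} vertex $(0,0,\gamma,s)$, with $\gamma=F_+(s)=F_-(s)>0$. There are four types:
\begin{enumerate}[(I)]
\item $s=0$;
\item $s=\rho_n$ and $\sigma_n=0$;
\item $\rho_{\ell+1}<s<\rho_\ell$ and $\sigma_\ell\ne0$;
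\item $s=\rho_\ell$ with $1<\ell<n$.
\end{enumerate}
\end{enumerate}
Type (IV) occurs exactly when $\vp$ is not interior to a maximal cone of $\Sigma_n$.
\end{lemma}
\begin{proof}
A vertex of $P_\vp$ is a vertex of its slice at fixed $s$. So $(\alpha,\beta,\gamma)$ is $(F_+,F_-,0)$, or $(0,0,\max F_\pm)$, or whichever of $(G,0,F_-)$ and $(0,-G,F_+)$ is nonnegative. For $s=0$ this gives (a) and (I).

Suppose that $s>0$ is not one of the $\rho_\ell$. At most one $f^+$ and one $f^-$ are then active. The only possible active set of rank four is $\{\alpha,\beta,f_j^+,f_i^-\}$ with $i\ne j$, which is type (III).

Otherwise we may assume by symmetry that $s=\vp_{j+1}$. The maximum in $F_+(s)$ is attained at $j$ and $j+1$. Apart from special vertices, the three points above give the first family in (b) if $j\ge1$, and the second if $j=0$. In each case $(0,0,0,1)$ is an integral combination of the normals, and unimodularity follows by inspection.

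Finally, $G(\rho_n)=-\sigma_n\rho_n$. For $1<\ell<n$, the linear form $G(\rho_\ell)$ is not identically zero on the chamber; see \eqref{eq:G}.
\end{proof}

\subsection{Smoothness outside the special charts}
\begin{proposition}\label{prop:ordinary}
Let $\vp$ be interior to a maximal cone of $\Sigma_n$. Outside the charts $X_{\mathbf v}$ of the special vertices, $X^{ss}(\vp)$ is smooth and $H$ acts freely.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:contract}, it suffices to consider a point over the origin that lies in no special chart.

This point lies in the chart of an ordinary vertex. To see this, suppose that it lies in the chart of $(c_h,c_h,0,0)$. Then $\tilde w\ne0$. Since $\theta=a_2\tilde z=0$, also $\tilde x\ne0$. The toric divisors through the point are therefore among $\gamma,f_h^+,f_{n-h}^-$. These are all active at the ordinary vertex $(F_+,F_-,0,\rho_n)$.

The chart of an ordinary vertex in $\Spec R^0$ is $\C^4\times H$, by Section~\ref{sec:degen} and unimodularity. So the stabilizer is trivial, and $\Spec R$ is smooth at the point by flatness.

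It remains to treat the hypersurface $a_2\tilde z=\theta$. It is smooth where $\tilde z\ne0$. If $\tilde z=0$, then $\gamma$ is active, and we need the differential of $\theta$ to be nonzero. On $\C^4\times H$, the function $\theta$ is a binomial with distinct coprime terms. Up to a unit, its first term $\tilde w$ is the product of the coordinates belonging to whichever of $\alpha,\beta$ are active. By Lemma~\ref{lem:vertices}, either there is at most one such coordinate, or the active set is $\{\alpha,\beta,\gamma,f_1^\pm\}$ and the second term is a unit. In each case the binomial defines a smooth hypersurface.
\end{proof}

\subsection{The special charts of types (II)--(IV)}
The identities $y_1+y_{-1}=-a_1x-A_3$ and $y_1y_{-1}=-wx^2-A_4x-A_6$ give
\begin{align}
-a_1\tilde x&=\tilde y_1\prod_{m<n/2}t_m+\tilde y_{-1}\prod_{m>n/2}t_m+a_3\tilde z^k\prod_mt_m^{k-\bar m},\label{eq:a1}\\
-\tilde y_1\tilde y_{-1}&=\tilde w\tilde x^2t_{n/2}+a_4\tilde x\tilde z^{k'}\prod_{m\ne n/2}t_m^{k'-\bar m-1}+a_6\tilde z^n\prod_{m\ne n/2}t_m^{n-2\bar m-1}.\label{eq:w}
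\end{align}
Here $t_{n/2}=1$ if $n$ is odd.

\begin{lemma}\label{lem:hyp}
The open set $\{\tilde x\tilde z\ne0\}$ of $X$ is the hypersurface \eqref{eq:w} in the variables $a_3,a_4,a_6,\tilde w,\tilde y_1,\tilde y_{-1},t_1,\dots,t_{n-1},\tilde x^{\pm1},\tilde z^{\pm1}$.
\end{lemma}
\begin{proof}
Let $R_1$ be the ring of this hypersurface. By \eqref{eq:a1}, the map $R_1\to R'[1/\tilde x\tilde z]$ is surjective after inverting the $t_m$.

The ring $R_1/(t_m)$ is a domain of dimension $n+5$. The fraction field of its image contains the $\nu_m$-residues of $a_1,a_3,a_4,a_6,w/z,x/z^{\bar m}$, which are algebraically independent and of degree zero. It also contains $\tilde z$ and the $t_j$ with $j\ne m$, whose $n-1$ degrees are linearly independent. So the map is injective modulo $t_m$.

The map is therefore surjective by the saturation criterion. It is injective because both rings are domains of dimension $n+6$.
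\end{proof}

\begin{proposition}\label{prop:special}
Let $\mathbf v$ be a special vertex of $P_\vp$, and let $\A^3$ have coordinates $a_3,a_4,a_6$.
\begin{enumerate}[(a)]
\item In type (II), $X_{\mathbf v}\git H$ is smooth.
\item In type (III), $X_{\mathbf v}\git H\cong\A^3\times\C^4/(\Z/\sigma_\ell\Z)$, with weights $(1,-1,-1,1)$. The locus $\A^3\times\{0\}$ maps onto $N$.
\item In type (IV), assume by symmetry that $\rho_\ell$ is a positive entry of $\vp$, and put $\tau=\sigma_{\ell-1}$. The action of $H$ on $X_{\mathbf v}$ is induced from the action of a subgroup $\C^*$ on $\A^3\times\C^5$ with weights
$$(1,\,-1,\,-\tau-1,\,\tau,\,1).$$
A character in the same chamber of $\cI_n$ restricts to this subgroup as its value of $G(\rho_\ell)$. The fixed locus maps onto $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
In all three cases $\tilde x$ and $\tilde z$ are invertible on $X_{\mathbf v}$.

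(a) Here $n=2k$, and all the $t_m$ are invertible except $t_k$ and one of $t_{k\pm1}$. So \eqref{eq:w} can be solved for $a_4$. The degrees of the invertible variables generate $\Z^{n-1}$, so $H$ acts freely.

(b), (c) Let $j$ and $i$ count the entries of $\vp$ greater than $s$ and less than $-s$, respectively. Then $\ell=i+j$ in (b), and $\ell=i+j+1$ in (c). The function $G$ vanishes at $\rho_1$, $s$, and $0$, but not identically on either interval between them. So the path takes both signs over each interval.

The first interval shows that $i,j\ge1$ and $\max(i,j)\ge2$. The second shows that $\sigma_{2g}=0$ for some $g$ with $\ell<2g<n$. Hence $i$ and $j$, and also $j+1$ in (c), are at most $g<n/2$.

The non-invertible $t_m$ are $t_j$ and $t_{n-i}$, together with $t_{j+1}$ in (c). In particular, \eqref{eq:w} can be solved for $\tilde w$. Use $H$ to set $\tilde x$, $\tilde z$, and the invertible $t_m$ equal to one.

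In (b), the remaining group has character group $\Z^2/\langle(1,1),(j,i)\rangle\cong\Z/\sigma_\ell\Z$. In (c), its character group is $\Z^3/\langle(1,1,1),(j,j+1,i)\rangle$. We identify the latter with $\Z$ by
$$c\mapsto(\tau+1)c_j-\tau c_{j+1}-c_{n-i}=G(\rho_\ell).$$
The stated weights are those of $(\tilde y_1,\tilde y_{-1},t_j,t_{n-i})$ and of $(\tilde y_1,\tilde y_{-1},t_j,t_{j+1},t_{n-i})$, as read from Lemma~\ref{lem:basis}.

On the loci in question, $\tilde y_1=\tilde y_{-1}=0$. Consider the values of $\bar m$ for the $t_m$ that vanish identically there. In (b) they form the set $\{i,j\}$. In (c) they form $\{i\}$ if $i\in\{j,j+1\}$, and $\{i,j,j+1\}$ otherwise.

Each of these sets has a member at most $g-1\le(n-3)/2$. So $a_1=\tilde w=0$ by \eqref{eq:a1} and \eqref{eq:w}. Each also has a member at least $2$, so $\theta=0$ and $a_2=0$. Finally $z=0$, while $a_3,a_4,a_6$ are arbitrary.
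\end{proof}

\begin{remark}
For $\tau=0$, part (c) is a family of Atiyah flops, and the wall is $c_j=c_{n-j}$. This is the kernel of a weight of $\bigwedge^{2j}V$, which fits the appearance of $\bigwedge^4V$ over $N$ in \cite{LS}. For $\tau=1$ it is the flop with weights $(1,1,1,-1,-2)$, which is known not to preserve smoothness \cite{Mat}.
\end{remark}

\section{Singularities of the universal minimal models}\label{sec:sing}

\subsection{The special chart of type (I)}
Keep the notation of Lemma~\ref{lem:vertices}. Using $\iota$, assume that $h\le n/2$, and put $p=n-2h=|\sigma_n|$.

On the chart of type (I), we invert $\tilde z$ and the $t_m$ with $m\ne h$. Their degrees form a basis of $\Z^{n-1}$. So $H$ acts freely, and the ring $E$ of the quotient is obtained by setting these variables equal to one. It is a domain of dimension seven. Put
$$\omega=w/z,\qquad \eta_r=y_r/z^{h+\min(r,p)}\quad(r\ge0).$$
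By Theorem~\ref{thm:cox} and \eqref{eq:rec}, the ring $E$ is generated by $z,a_1,\omega,a_3,a_4,a_6$ and $\eta_0,\dots,\eta_{\max(p,1)}$. We have $a_2=\omega-z^{h-1}\eta_0$. For $p\ge1$, the following relations hold:
\begin{gather}
z\eta_{r+1}+a_1\eta_r-\omega\eta_{r-1}=\kappa_r/z^{h+r}\qquad(1\le r\le p-1),\label{eq:lin}\\
z\eta_1^2+a_1\eta_0\eta_1-\omega\eta_0^2+a_3z^{\lfloor p/2\rfloor}\eta_1-a_4z^{\lceil p/2\rceil-1}\eta_0-a_6z^{p-1}=0.\label{eq:quad}
\end{gather}
For odd $r$, the right side of \eqref{eq:lin} is $\pm a_4$ times a monomial in $z,\omega$ of degree $\lceil p/2\rceil-1$. For even $r$, it is $\pm a_3$ times such a monomial of degree $\lfloor p/2\rfloor$.

\begin{proposition}\label{prop:end}
The image in $\A^6$ of the singular locus of $\Spec E$ is empty if $p\le2$. It is $N\cap\{a_3=a_4=a_6=0\}$ if $p=3$, it is $N\cap\{a_4=0\}$ if $p=4$, and it is $N$ if $p\ge5$.
\end{proposition}
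\begin{proof}
We repeatedly use that $\Spec E$ is smooth wherever it embeds in a smooth variety of dimension seven. Put $\mathbf q=(-\omega,a_1,z)^{\mathsf T}$.

\emph{Case 1: $p\le2$.} For $p\le1$, the equation $Q/z^n=0$ eliminates $a_6$. For $p=2$, relation \eqref{eq:lin} eliminates $a_4$, and \eqref{eq:quad} then gives $a_6=\eta_1^2+a_3\eta_1-\eta_0\eta_2$. Seven generators remain in each case.

\emph{Case 2: $p=3$.} Relations \eqref{eq:lin} say that $M\mathbf q=0$, where
$$M=\begin{pmatrix}\eta_0&\eta_1&\eta_2-a_4\\ \eta_1+a_3&\eta_2&\eta_3\end{pmatrix}.$$
The cross product of the rows is therefore a multiple of $\mathbf q$. By \eqref{eq:quad}, it equals $-a_6\mathbf q$. Up to signs, these five equations are the Pl\"ucker relations of $\mathrm{Gr}(2,5)$ in the ten generators $M,\mathbf q,a_6$. Comparing dimensions, $\Spec E$ is the affine cone over $\mathrm{Gr}(2,5)$. Its only singular point is the vertex.

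\emph{Case 3: $p=4$.} Now $M\mathbf q=0$ for the symmetric matrix
$$
M=\begin{pmatrix}\eta_0&\eta_1+\frac12a_3z&\eta_2-a_4-\frac12a_1a_3\\ *&\eta_2&\eta_3-\frac12a_3\omega\\ *&*&\eta_4\end{pmatrix}.
$$
So the adjugate of $M$ is a multiple of $\mathbf q\mathbf q^{\mathsf T}$. By \eqref{eq:quad},
$$\adj M=-a_6'\,\mathbf q\mathbf q^{\mathsf T},\qquad\text{where }a_6'=a_6+\tfrac14a_3^2.$$
The ring $E$ has the eleven generators $M,\mathbf q,a_6',a_3$, and these equations are $GL_3$-covariant. Where $M\ne0$, we may thus assume that $M_{11}\ne0$. The equations then eliminate $M_{22},M_{23},M_{33}$ and the first entry of $\mathbf q$, so $\Spec E$ is smooth there.

Conversely, $\Spec E$ contains every solution with $z\ne0$. Fix $a_3$ and $a_6'\ne0$. These solutions are stable under scaling $(M,\mathbf q)$, and they span $\C^9$. The tangent space at $M=0$, $\mathbf q=0$ therefore has dimension at least nine. So the whole locus $\{M=0,\ \mathbf q=0\}$ is singular. Its image is $N\cap\{a_4=0\}$.

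\emph{Case 4: $p\ge5$.} Extend scalars to $\Bbbk=\C(a_3,a_4,a_6)$, so that $E$ has dimension four. Give $z,a_1,\omega$ weight one, and give $\eta_0,\eta_1$ weight $e=\lceil p/2\rceil-2\ge1$.

The part of \eqref{eq:quad} of lowest weight consists of its first three terms and terms linear in $\eta_0,\eta_1$. It is irreducible, being linear in $\omega$ with coprime coefficients. So the weights define a valuation of the function field. By \eqref{eq:lin}, every $\eta_r$ has valuation at least $e$. Hence $\mathfrak m=(z,a_1,\omega,\eta_0,\dots,\eta_p)$ is a maximal ideal with residue field $\Bbbk$.

The weight $e$ part of $\eta_r$ is an affine function of $(\eta_0,\eta_1)$ over $\Bbbk(z,a_1,\omega)$. Its linear part takes the value $(\lambda/z)^r$ at $(1,\lambda/z)$, and $\lambda/z$ is transcendental over $\Bbbk$. So the weight $e$ part of a nontrivial $\Bbbk$-linear combination of the $\eta_r$ does not lie in $\Bbbk[z,a_1,\omega]$.

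On the other hand, each element of $\mathfrak m^2$ is a polynomial in $z,a_1,\omega$ plus an element of valuation greater than $e$. Thus $\dim\mathfrak m/\mathfrak m^2\ge p+1>4$. The locus $\{\mathbf q=0,\ \eta_0=\dots=\eta_p=0\}$ is therefore singular, and it maps onto $N$.

\emph{The remaining points.} To finish Cases 3 and 4, it suffices to show that $\Spec E$ is smooth where $\eta_0\ne0$ and where $\mathbf q\ne0$. The first assertion follows from Lemma~\ref{lem:hyp}, by solving \eqref{eq:w} for $\tilde w$.

Where $\mathbf q\ne0$, the linear system \eqref{eq:lin} has rank $p-1$. After inverting a maximal minor, all the $\eta_r$ become affine functions of two of them, say $\eta$ and $\eta'$. Then
$$Q/z^n=Q_0(\eta,\eta')-a_6,$$
where the coefficients of $Q_0$ do not involve $a_6$ and have poles at most along $z=0$.

There are in fact no poles. On $\C[z,a_1,\omega,a_3,a_4,a_6]$, the valuation $\nu$ is the $z$-adic one. Formula \eqref{eq:closed} expresses $(\eta_0,\eta_p)$ as an affine function of $(v/z^h,u/z^{n-h})$ with $\nu$-integral coefficients. Its determinant $(\lambda^p-\mu^p)/\xi^2$ is a $\nu$-unit. So
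$$Q/z^n=(v/z^h)(u/z^{n-h})-\delta/z^n$$
has $\nu$-integral coefficients as a polynomial in $\eta_0,\eta_p$. We can therefore eliminate $a_6$, and seven generators remain.
\end{proof}

\subsection{Exceptional divisors}
\begin{corollary}\label{cor:divisors}
Let $K$ be a maximal cone of $\Sigma_n$.
\begin{enumerate}[(a)]
\item The conclusion of Theorem~\ref{thm:smooth} holds for $\cY_K\to\A^6$.
\item The exceptional divisors of $\cY_K\to\cY$ are $D_1,\dots,D_{n-1}$, with valuations $\nu_1,\dots,\nu_{n-1}$. They are $\Q$-Cartier, and the morphism is crepant.
\item For rational $\vp\in K$, the divisor $D_\vp$ is semiample. It is ample if $\vp$ is interior to $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
The vertices of type (III) correspond to the inner marks. So (a) follows from Propositions~\ref{prop:ordinary}, \ref{prop:special}, and~\ref{prop:end}.

For $\vp$ interior to $K$, Theorem~\ref{thm:cox} shows that $J_{dc}$ has zero set $\{x=y=z=0\}$. The preimage of this set in $X^{ss}(\vp)$ is the union of the irreducible loci $\{t_j=0\}$. There are thus at most $n-1$ exceptional divisors. They are $\Q$-Cartier, and their valuations are among the $\nu_j$.

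By (a), $\cY_K$ resolves the generic $A_{n-1}$ singularity. Its exceptional divisors must therefore be exactly those of the minimal resolution. The values $\nu_j(x)$ and $\nu_j(y)$ show that the numberings agree. This proves (b), and (c) follows from Proposition~\ref{prop:ss}.
\end{proof}

\section{Walls and flops}\label{sec:walls}

We now show that every interior wall of $\Sigma_n$ changes the model, and we locate the change in the base.

\begin{proposition}\label{prop:walls}
Let $K$ be a maximal cone of $\Sigma_n$. Let $\psi$ be a general rational point of a facet of $K$ that meets the interior of $W$. Let $Z\subseteq\A^6$ be the image of the union of the curves contracted by $\cY_K\to\cY_\psi$.
\begin{enumerate}[(a)]
\item If the facet lies in a hyperplane $\vp_m=0$, then $Z\supseteq S_1$.
\item If it lies in a hyperplane $\vp_m+\vp_{m'}=0$ with $m\ne m'$, then $Z\supseteq S_2$.
\item Otherwise, $Z=N$.
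\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (c)]
Here $\psi$ is interior to a chamber of $\cI_n$. Every vertex of $P_\psi$ that is not of type (IV) survives a small perturbation of $\psi$ with the same active set. For types (I) and (II) this is clear, and in the other cases the active normals are independent.

Take $\vp$ interior to $K$ and close to $\psi$. By Lemma~\ref{lem:contract}, the set $X^{ss}(\psi)\setminus X^{ss}(\vp)$ lies in the charts of type (IV), of which there is at least one.

On such a chart, Proposition~\ref{prop:special}(c) identifies the morphism with the map from a GIT quotient of $\A^3\times\C^5$ by $\C^*$, taken for a nonzero character, to the affine quotient. At least two weights are positive and at least two are negative. So the map has fibers of positive dimension exactly over the fixed locus, which maps onto $N$.
\end{proof}

For the other two parts we use formal arcs in $\cY$ on which $z$ is not identically zero. For such an arc, put
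$$o(\vp)=\lim_{d\to\infty}\frac1d\ord J_{dc(\vp)}.$$
By Theorem~\ref{thm:cox}, this can be computed from the orders of the standard monomials.

Suppose that the closed point of the arc does not lie over $Z$. Then $D_\psi$ is ample on $\cY_K$ over a neighborhood of that point. So is $D_\vp$ for $\vp$ near $\psi$. Hence $o(\vp)=\sum_jc_j\ord D_j$ is linear near $\psi$.

The set $Z$ is closed, and $S_1$ and $S_2$ are irreducible. It therefore suffices to find arcs over their general points for which $o$ is not linear near $\psi$.

\begin{proof}[Proof of (a)]
Let $z$ be the parameter of the arc, and let $a_1,a_3,a_4,w/z$ be general constants. Determine $x,y,a_6$ by the equations $u=v=\delta=0$. The closed point then lies over a general point of $S_1$.

By \eqref{eq:closed}, $\ord y_r\ge\lfloor(n+|r|)/2\rfloor\ge\nu_j(y_r)$ for all $r$ and $j$. Hence $o(\vp)\ge\max_jc_j$, and powers of $z$ give equality. Thus $o(\vp)=\sum_m\max(\vp_m,0)$, which is not linear near $\psi$.
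\end{proof}

\begin{proof}[Proof of (b)]
Since $n\ge5$ and $\psi$ is general, there is exactly one $\ell$ with $\rho_\ell=\rho_{\ell+1}$ at $\psi$. It satisfies $\ell\le n-1$.

Take $a_1=0$, and let $a_3,a_4,a_6$ be general constants. Put
$$(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(x,\ y,\ x+A_4/w,\ y+A_3),$$
with indices read modulo four. The recurrence \eqref{eq:rec} and the equation $Q=0$ become
$$y_r=\pm w^{\lfloor|r|/2\rfloor}\zeta_r,\qquad\zeta_1\zeta_3=w\zeta_0\zeta_2+A_6.$$
In each case below, we prescribe $z$, $w$, and one of $\zeta_0,\zeta_2$ with general leading coefficients, and then solve for $y$. The function $a_2=(w-x)/z$ will be regular with general value. So the closed point lies over a general point of $S_2$.

\emph{Case 1: $\ell=1$.} Give $z,w,x$ the orders $1,2,1$. Then the $\zeta_r$ have orders $1,2,1,2$, and $\ord y_r=|r|+1$. Therefore
$$o(\vp)=\min_{P_\vp}(\alpha+\beta+\gamma+s)=\rho_1,$$
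which is not linear near $\psi$.

\emph{Case 2: $2\le\ell\le n-2$.} Give $z,w,x$ the orders $2,2,\ell$. Then the $\zeta_r$ have orders $\ell,\ell+1,\ell,\ell+1$, and $\ord y_r=|r|+\ell$. On $P_\vp$ we have
\begin{equation}\label{eq:bound}
\alpha+\beta+2\gamma+\ell s\ \ge\ F_+(s)+F_-(s)+\ell s\ \ge\ \rho_1+\dots+\rho_\ell.
\end{equation}
Equality holds exactly when $\alpha+\gamma=F_+(s)$, $\beta+\gamma=F_-(s)$, and $\rho_{\ell+1}\le s\le\rho_\ell$. So $o(\vp)=\rho_1+\dots+\rho_\ell$, which is not linear near $\psi$.

\emph{Case 3: $\ell=n-1$.} The wall is $\vp_{j+1}+\vp_{j+2}=0$ for some $j$. Put $e=n-2-2j$, and give $z$ and $w$ order two.

If $n$ is even, give $\zeta_{e+2}$ order $n$. Then $\zeta_e$ has order $n-2$, and $\zeta_{e\pm1}$ have order $n$. If $n$ is odd, give $x$ order $n-1$. For one of the two solutions $y$, the function $\zeta_{e+2}$ has order $n+1$ and the other three have order $n-1$. For both parities,
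$$\ord y_r=|r|+n-2+\dist(r,e+4\Z).$$

Thus $o(\vp)$ is the minimum on $P_\vp$ of the continuous function
$$\alpha+\beta+2\gamma+(n-2)s+s\cdot\dist\Big(\frac{\alpha-\beta}s,\,e+4\Z\Big),$$
whose last term is zero at $s=0$. By \eqref{eq:bound} with $n-2$ in place of $\ell$, we get $o(\vp)\ge\rho_1+\dots+\rho_{n-2}$. Equality holds exactly when $G(s)/s\in e+4\Z$ for some $s\in[\rho_{n-1},\rho_{n-2}]$.

On this interval, $G(s)=es-(\vp_{j+1}+\vp_{j+2})$. So near $\psi$, the function $o$ agrees with the linear function $\rho_1+\dots+\rho_{n-2}$ on the wall and exceeds it on both sides. Hence $o$ is not linear.
\end{proof}

\section{Passing to an arbitrary base: proofs of Theorems~\ref{thm:network} and~\ref{thm:smooth}}\label{sec:global}

Let $\Gamma$ be the parameter space of the coefficients $a_i$, and consider the total family of Tate models over $B\times\Gamma$. It is smooth outside $\{x=y=z=0\}$. Near a point of $S$, trivialize the line bundles. The resulting map $(z,a_1,a_2,a_3,a_4,a_6)$ to $\A^6$ is smooth, because $S$ is smooth and the spaces of sections have no base points.

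Near its singular locus, the total family is thus locally a smooth pullback of $\cY$. Its ideals $J_c$ and its models are the pullbacks of the universal ones.

Apply generic flatness and generic smoothness over $\Gamma$ to the finitely many models attached to maximal cones $K$ of $\Sigma_n$, and to their exceptional divisors. For general coefficients, the fiber $Y_K$ is normal. It is singular exactly where the total space is singular. Its exceptional divisors over $Y$ are the restrictions of the $D_j$. These are reduced, and they are irreducible because $S$ is irreducible and each component dominates $S$.

So Corollary~\ref{cor:divisors} holds for $Y_K\to Y$. The fibers of this map, and the degrees of the $D_j$ on curves in them, are those of the universal model. For rational $\vp\in K$, the semiample divisor $D_\vp$ defines a contraction $Y_K\to Y_\vp$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
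This is Corollary~\ref{cor:divisors}(a) for $Y_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}(a),(b)]
\emph{Nef cones.} If $N=\varnothing$, then Proposition~\ref{prop:walls}(c) shows that all maximal cones of $\Sigma_n$ within one chamber of $\cI_n$ give the same model. In either case, each maximal cone $K$ of $\mathcal F$ therefore has a model $Y_K$ on which every rational $D_\vp$ with $\vp\in K$ is relatively semiample. Since $Y$ is $\Q$-factorial, the $D_j$ form a basis of the relative N\'eron--Severi space.

Every facet of $K$ is cut out by a curve of $Y_K$ contracted in $Y$. For a facet on the boundary of $W$, take the general fiber of some $D_j$. For the other facets, use Proposition~\ref{prop:walls} and the nonemptiness of $S_1$, $S_2$, or $N$. Hence $K$ is the relative nef cone of $Y_K$.

The contraction defined by an interior facet has relative Picard number one and contracts none of the $D_j$. So the models on its two sides are related by a flop.

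\emph{Surjectivity.} Consider the path $(1,0,-1,0,-1,0,\dots)$, with no inner marks. Its model is smooth by Theorem~\ref{thm:smooth}. So the $D_j$ are the only crepant exceptional divisors over $Y$.

Let $f:Y'\to Y$ be a partial resolution. Since $Y$ is $\Q$-factorial, there is an effective exceptional Cartier divisor $D$ such that $-D$ is relatively very ample. Put $\mathfrak a=f_*\mathcal O(-D)$ and $c_j=\nu_j(\mathfrak a)$. Looking at the divisor of a general element of $\mathfrak a$ on the generic minimal resolution, we see that $-\sum c_jD_j$ is nef there. Thus $c=c(\vp)$ with $\vp\in W$.

The ideal $f_*\mathcal O(-dD)$ is the integral closure of $\mathfrak a^d$, so it is contained in $J_{dc}$. The reverse inclusion holds because the components of $D$ are among the $D_j$. Hence $Y'=Y_\vp$.

\emph{The order relation.} Let $\vp\in K$, and suppose that $Y_\vp$ dominates $Y_\psi$. For divisible $d$, the ideal $J_{dc(\psi)}$ then becomes invertible on $Y_K$. It vanishes along $D_j$ to order exactly $dc_j(\psi)$, because $D_\psi$ is semiample on some model $Y_{K'}$. So $D_\psi$ is nef on $Y_K$, and $\psi\in K$.

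For $\vp,\psi\in K$, the rigidity lemma shows that $Y_\vp$ dominates $Y_\psi$ if and only if $D_\psi$ is trivial on every curve contracted by $Y_K\to Y_\vp$. The facets of $K$ are cut out by curves, so this means that $\psi$ lies in the smallest face of $K$ containing $\vp$. This proves (a). It also identifies the $Y_K$ with the minimal models, which completes (b).
\end{proof}

\appendix

\section{Marked paths: proofs of Theorems~\ref{thm:network}(c) and~\ref{thm:count}}

\begin{lemma}\label{lem:marks}
The maximal cones of $\Sigma_n$ in the chamber with path $\sigma$ correspond to the markings of $\sigma$. The inner marks are the levels at which $G$ changes sign.
\end{lemma}
\begin{proof}
In the interior of the chamber,
\begin{equation}\label{eq:G}
G(\rho_{\ell+1})-G(\rho_\ell)=\sigma_\ell(\rho_\ell-\rho_{\ell+1}),\qquad G(\rho_1)=G(\rho_{n+1})=0.
\end{equation}
The last equation is the trace condition, and it is the only constraint on the positive numbers $\rho_\ell-\rho_{\ell+1}$. So $(G(\rho_\ell))_\ell$ is an arbitrary sequence from $0$ to $0$ whose increments have the signs of the $\sigma_\ell$.

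A general such sequence leaves $0$ at level $1$ and returns to $0$ at the last nonzero level. In between, it can change sign at level $\ell$ only to the sign of $\sigma_\ell$. These levels form a marking, which determines all the signs. Conversely, any marking is realized by choosing the values of the sequence successively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}(c)]
A path of length at most six changes sign at most twice. If it does so twice, its middle sign occurs only at level three. So each chamber has a unique marking when $n\le6$.

Let $n\ge7$. The path $(1,0,-1,0,1,0,-1,-2,\dots)$ has the two markings $(1,n)$ and $(1,3,5,n)$. Their cones are separated by the wall $G(\rho_4)=c_2-c_{n-2}=0$.

Now take the path $(-1,0,1,2,1,0,-1,-2,\dots)$ with the marking $(1,4,n)$. On its cone,
$$c_2-c_{n-2}=\tfrac12\big(G(\rho_4)+G(\rho_5)\big).$$
Here $G(\rho_4)<0<G(\rho_5)$ can be chosen arbitrarily. So the hyperplane $c_2=c_{n-2}$ contains a wall of $\Sigma_n$ and also meets the interior of a maximal cone. This cannot happen in a hyperplane arrangement.
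\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
When $\dim B=3$, the set $N$ is finite and $a_4$ does not vanish on it. By Theorem~\ref{thm:smooth}, a model is then smooth if and only if $|\sigma_\ell|=1$ at all inner marks and $|\sigma_n|\le4$.

Every path that takes both signs has a marking with no inner mark, or one with a single inner mark at height $\pm1$. This proves the statement about chambers. At most $5\binom nk=O(2^n/\sqrt n)$ paths have $|\sigma_n|\le4$.

Walks with steps $\pm1$ and a given displacement $h$ have the classical generating function $q^{|h|}/\Delta$. Cut a marked path at its marks. The first step contributes $2t$. A piece joining marks of absolute heights $h$ and $h'$ contributes $q^{h+h'}/\Delta$. If the last mark has height $\pm1$, it may be followed by one step to $0$.

Summing over the number of marks gives
$$\frac{2tq\,U_1}{\Delta-U_2},\qquad U_1=tq+\sum_hq^h,\qquad U_2=\sum_hq^{2h}.$$
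The sums run over the permitted absolute heights of the last mark and of an inner mark, respectively. For minimal models, all $h\ge1$ are permitted. For resolutions, we take $1\le h\le4$ in $U_1$ and $h=1$ in $U_2$. The stated series follow from $t=q/(1+q^2)$ and $\Delta=(1-q^2)/(1+q^2)$.

In both cases $U_2/\Delta$ is a series in $t^2$ with positive coefficients and no constant term. It takes the value $1$ at $q^2=1/3$ and at $q^2=\sqrt2-1$, respectively. These values correspond to $t^2=3/16$ and $t^2=(\sqrt2-1)/2$, both less than $1/4$. The even and odd parts of each generating function therefore have dominant simple poles there, which gives the growth rates.
\end{proof}

\section{Calabi--Yau fourfolds over $\mathbb P^3$}\label{app:P3}

We check Definition~\ref{def:general} for Example~\ref{ex:P3}. Here $L=\mathcal O(4)$, so $K_Y$ is trivial. The coefficients $a_1,a_2,a_3,a_4,a_6$ are general forms of the positive degrees $4,\,7,\,12-k,\,16-k',\,24-n$. So $S_1$ and $S_2$ are nonempty, and $N$ consists of $28$ points. It remains to prove that $Y$ is $\Q$-factorial.

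Let $Y^\circ\subset\A^5$ be the complement in $Y$ of the zero section and of the preimage of $S$. Its equation is a general linear combination of a set of polynomials that contains $1$ and the five coordinates. Hence $Y^\circ$ is a general hyperplane section of an embedding of $\A^5$ in a projective space.

We use the Lefschetz theorem of \cite[Part II, \S1.2]{GM}. It says that, for a smooth locally closed subvariety of dimension $d$ in projective space, restriction to a general hyperplane section is an isomorphism on integral cohomology in degrees less than $d-1$. Thus $H^1(Y^\circ,\Z)=H^2(Y^\circ,\Z)=0$.

A smooth projective compactification of $Y^\circ$ therefore has $H^1=0$, and its $H^2$ is generated by boundary divisors. So $\operatorname{Pic}Y^\circ=0$. The class group of $Y$ is then generated by the zero section and by the preimage of $S$, both of which are prime Cartier divisors. Hence $Y$ is factorial.

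\end{document}
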